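# The small polygons of maximal width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a polygon small when its diameter is one. The largest width of a small $n$-gon was known for every $n$ except $n=2^s$ with $s\ge4$. This paper describes the optimal polygons in all of these cases and expresses their width as a minimum over an explicit finite set of algebraic numbers. For $n=16$, the width is $0.99513206\ldots$. It is also shown that, for large $s$, equilateral small $n$-gons come within $(e/3)^{n/2}$ of the classical upper bounds on width and perimeter. This follows from a sharp covering theorem for convex bodies with an irreducible group of lattice symmetries.

## 1. Introduction

A polygon is *small* if the greatest distance between two of its vertices is one. Its *width* is the least distance between two parallel lines that enclose it. Let $W_n^*$ be the maximal width of a small $n$-gon. Bezdek and Fodor [2] found $W_n^*$ for $n=4$ and for every $n$ with an odd factor, and Audet, Hansen, Messine, and Ninin [1] found $W_8^*$. We treat all the remaining $n$.

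A *Reuleaux $k$-gon*, with $k$ odd, is a body of constant width one bounded by $k$ arcs of unit radius, each centered at a corner. Number the corners $U_1,\dots,U_k$ modulo $k$ so that the arc centered at $U_l$ joins $U_{l-1}$ to $U_{l+1}$. The length $\theta_l$ of this arc is the $l$th *angle*. Positive numbers $\theta_1,\dots,\theta_k$ are the angles of a Reuleaux $k$-gon exactly when
$$\sum_{l=1}^k\theta_l=\pi,\qquad \sum_{l=1}^k(-1)^l e^{i(\theta_1+\dots+\theta_l)}=0. \tag{1}$$

**Theorem 1.** *Let $n=2^s$ with $s\ge3$. Then $W_n^*=\cos(\theta^*/2)$, where $\theta^*$ is the least $\theta$ for which there are an odd $k\ge5$, positive integers $m_1,\dots,m_k$ with sum $n$, and a Reuleaux $k$-gon such that*
$$\theta_1\le m_1\theta,\qquad \theta_3\le m_3\theta,\qquad \theta_l=m_l\theta\quad(l\ne1,3). \tag{2}$$
*Only finitely many such configurations exist. In each of them, $x=e^{i\theta}$ satisfies*
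$$\left|1-x^{m_4}+x^{m_4+m_5}-\dots+x^{m_4+\dots+m_k}\right|^2=\left|1-x^{m_2}\right|^2, \tag{3}$$
*a nontrivial polynomial equation in $\cos\theta$ with integer coefficients and degree at most $n-3$.*

*The optimal $n$-gons are exactly those obtained as follows. Take a configuration with $\theta=\theta^*$. Replace the $l$th arc by a path of $m_l$ segments with the same ends, lying in the sector spanned by the arc and at distance at least $W_n^*$ from $U_l$. Then take the convex hull.*

For $l\neq1,3$, the path must consist of equal chords. Thus only two adjacent arcs leave any freedom. The first open case can then be settled without a computer search.

**Theorem 2.** *We have $W_{16}^*=\cos(t_0/2)=0.99513206\ldots$, where $t_0=0.19742122\ldots$ is the unique root in $[\pi/16,1/5]$ of*
$$f(t):=\sin t+\cos t-\cos3t+\cos4t-\cos5t=\tfrac12 .$$
*All optimal hexadecagons come from a single Reuleaux $11$-gon. It has $(m_l)=(2,2,2,1,1,2,1,1,2,1,1)$ and $\theta_1=\theta_3=\pi/2-6t_0$.*

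The next result concerns large $n$. Write $W(P)$ and $L(P)$ for the width and perimeter of $P$, and put $\overline W_n:=\cos\frac{\pi}{2n}$ and $\overline L_n:=2n\sin\frac{\pi}{2n}$.

**Theorem 3.** *For $n=2^s$ with $s$ large enough, there is a convex equilateral small $n$-gon $E_n$ such that*
$$\overline W_n-W(E_n)<(e/3)^{n/2},\qquad \overline L_n-L(E_n)<(e/3)^{n/2}.$$

It is deduced from an inhomogeneous analogue of Minkowski's convex body theorem. A subgroup of $GL_d(\mathbb Z)$ is *irreducible* if its only invariant subspaces in $\mathbb Q^d$ are $0$ and $\mathbb Q^d$.

**Theorem 4.** *Let $d\ge2$, and let $K\subset\mathbb R^d$ be a convex body invariant under an irreducible subgroup $G$ of $GL_d(\mathbb Z)$. If $\operatorname{vol}K\ge d^d/d!$, then $K+\mathbb Z^d=\mathbb R^d$. The constant is best possible for every $d$.*

Earlier work is reviewed in Section 2. Theorems 1 and 2 are proved in Section 3, and Theorems 4 and 3 in Section 4. Section 5 states what remains open.

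## 2. Widths of small polygons

**Theorem 5** (Reinhardt [15], Bezdek and Fodor [2]). *Every convex small $n$-gon has perimeter at most $\overline L_n$ and width at most $\overline W_n$. Both bounds are attained if $n$ has an odd factor. If $n=2^s$, then $W_n^*<\overline W_n$.*

The known values at powers of two are $W_4^*=\sqrt3/2$ [2] and $W_8^*=\frac14\sqrt{10+2\sqrt7}$ [1]. The latter corresponds to $(m_l)=(2,2,2,1,1)$ in (3). For $s\ge3$, a construction of Bingane [3] gives
$$W_n^*\ge\cos\left(\frac\pi n-\frac12\arcsin\left(\frac12\sin\frac{2\pi}n\right)\right). \tag{4}$$
The gap $\overline W_n-W_n^*$ was bounded by $O(n^{-5})$ in [4], where a hexadecagon of width about $0.995107$ is given. Xue, Lian, Wang, and Zhang [16] reduced the bound to $n^{-s/2+O(1)}$.

For equilateral polygons, Bingane and Audet found the widest octagon to a precision of $10^{-6}$ [5]. They also obtained gaps of order $n^{-4}$ for the width [5] and the perimeter [6].

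We encode a polygon by its difference body and a sequence of signs, as Mulansky and Potschka [14] do for the perimeter. Guo and Luo [8] combined this encoding with multiplier conditions and exhaustive computation to solve the perimeter problem for $n=16,32,64$.

General bounds on covering radii in terms of volumes are given in [12, 18]. The passage from Laurent polynomials and log discrepancies to lattice points through Hörmander's theorem appears in [19, Section 5.2]. Our proof of Theorem 4 also uses the basis type divisors of Fujita and Odaka [7] and Zhuang's idea of intersecting optimal centers [17]. The constant in Theorem 4 matters here: the application works because $(d^d/d!)^{1/d}<e<3$.

## 3. The small $2^s$-gons of maximal width

### 3.1. Definitions

Identify the plane with $\mathbb C$. Let $P$ be a convex $n$-gon with no two parallel sides. Its difference body $Z:=P-P$ has $2n$ vertices $z_j$, numbered counterclockwise with $z_{j+n}=-z_j$. The diameter and the width of $P$ are the circumradius and the inradius of $Z$ about the origin.

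Write $z_j=p_j-q_j$, where $p_j,q_j$ are vertices of $P$. The segments $p_jq_j$ are the edges of the *height graph* of [5]. From $j$ to $j+1$, exactly one of these two vertices moves counterclockwise along a side of $P$. Set $\varepsilon_j=1$ if $p_j$ moves and $\varepsilon_j=-1$ otherwise, and let $u_j$ be the vertex that stays. Then $\varepsilon_{j+n}=-\varepsilon_j$ and $u_{j+n}=u_j$.

Any sign sequence with $\varepsilon_{j+n}=-\varepsilon_j$ is called a *code*. Put $c_j:=(\varepsilon_{j-1}-\varepsilon_j)/2$. Sums over $j$ run from $0$ to $n-1$. We have $u_j-u_{j-1}=c_jz_j$, and hence
$$\sum_jc_jz_j=\frac12\sum_j\varepsilon_j(z_{j+1}-z_j)=0. \tag{5}$$
Conversely, suppose that a code and a strictly convex $2n$-gon $Z=-Z$ satisfy (5). Then the vectors $\varepsilon_j(z_{j+1}-z_j)$, sorted by argument, are the sides of a convex $n$-gon with difference body $Z$.

Modulo $n$, the code splits into an odd number $k$ of runs of equal signs, of lengths $m_1,\dots,m_k$. By (5), $k\ge3$. On the $l$th run, $u_j$ is a fixed vertex $U_l$, which we call a *corner*. The sides traversed during this run form the counterclockwise path from $U_{l-1}$ to $U_{l+1}$. The corners are therefore the vertices of a convex $k$-gon $C$, in the counterclockwise order $U_0,U_2,U_4,\dots$, with indices modulo $k$.

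Let $\theta_l$ be the angle that the $l$th run subtends at the center of $Z$, and put $D_l:=U_{l+1}-U_l$. Then
$$\sum_l\theta_l=\pi,\qquad \arg D_l=\arg D_{l-1}+\pi+\theta_l. \tag{6}$$
The vectors $D_l$ are the vertices $z_j$ with $c_j=1$, so no two of them are adjacent in $Z$.

Finally, let $\zeta:=e^{i\pi/n}$ and attach to each code the numbers
$$S:=\sum_j\varepsilon_j\zeta^j,\qquad R:=\sum_jc_j\zeta^j=\frac{\zeta-1}2\,S.$$
Thus $|R|=|S|\sin\frac\pi{2n}$.

### 3.2. Bounds on the maximal width

Let $n=2^s\ge8$. Passing to the convex hull changes neither width nor diameter. By compactness, there is a widest small convex polygon with at most $n$ vertices. Let $P$ be any such polygon, and write $W(P)=\cos\gamma$.

**Lemma 1.** *We have $\gamma>\pi/(2n)$ and*
$$2(n-1)\gamma<\pi-2\gamma^2. \tag{7}$$
*The polygon $P$ has $n$ sides, no two of them parallel. Each side of $Z$ subtends an angle of at most $2\gamma$, and two consecutive sides together subtend more than $2\gamma$.*

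*Proof.* The first inequality is Theorem 5. With $t=\pi/n\le\pi/8$, the bound (4) gives $\gamma\le t-\frac14\sin2t\le t/2+t^3/3$. Therefore
$$\pi-2(n-1)\gamma\ge t-\tfrac23(\pi-t)t^2>0.28\,t,\qquad 2\gamma^2<0.24\,t,$$
which proves (7).

A side of $Z$ lies in the annulus $\cos\gamma\le|z|\le1$, so it subtends at most $2\gamma$. By (7), $Z$ has more than $2n-2$ sides. Hence $P$ has $n$ pairwise nonparallel sides. Two consecutive sides of $Z$ subtend at least $\pi-2(n-2)\gamma>2\gamma$. ∎

### 3.3. Height graph

The vertices of $Z$ lie strictly outside its inscribed circle. We may thus write
$$z_j=\frac{\cos\gamma}{\cos\alpha_j}\,e^{i\phi_j},\qquad 0<\alpha_j\le\gamma,\qquad \alpha_{j+n}=\alpha_j,\qquad \phi_{j+n}=\phi_j+\pi,$$
with $\phi_j$ increasing. The side $z_jz_{j+1}$ avoids the open disk of radius $\cos\gamma$ exactly when $\phi_{j+1}-\phi_j\le\alpha_j+\alpha_{j+1}$. Put
$$a_j:=\frac{u_{j-1}+u_j}2+\frac i2(u_j-u_{j-1})\tan\alpha_j .$$
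If $c_j=0$, then $a_j=u_j$. Otherwise $a_j$ is the apex of the isosceles triangle with base angles $\alpha_j$ built on the left of the segment from $u_{j-1}$ to $u_j$.

The next lemma says that the multipliers of all the inequality constraints are values of one affine function.

**Lemma 2.** *There is a nonconstant affine function $\Lambda:\mathbb C\to\mathbb R$, nonnegative at all the points $u_j$ and $a_j$, such that*

1. *$\Lambda(a_j)>0$ implies $\alpha_j=\gamma$;*
2. *$\Lambda(u_j)>0$ implies $\phi_{j+1}-\phi_j=\alpha_j+\alpha_{j+1}$.*

*Proof.* Keep the code fixed, and minimize $\gamma$ over the variables $\gamma,\alpha_j,\phi_j$ subject to (5) and
$$\alpha_j\le\gamma,\qquad \phi_{j+1}-\phi_j\le\alpha_j+\alpha_{j+1}.$$
Strict convexity of $Z$ is an open condition. By Section 3.1, each feasible point near the given one yields an $n$-gon of diameter at most one and width at least $\cos\gamma$. So $P$ gives a local minimum.

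By the Fritz John theorem [13], which needs no constraint qualification, the function
$$\lambda_0\gamma+\sum_j\beta_j(\alpha_j-\gamma)+\sum_j\mu_j(\phi_{j+1}-\phi_j-\alpha_j-\alpha_{j+1})+\operatorname{Im}\Big(\bar\lambda\sum_jc_jz_j\Big)$$
is stationary for some $\lambda_0,\beta_j,\mu_j\ge0$ and $\lambda\in\mathbb C$, not all zero. The multipliers of inactive constraints vanish. Differentiating in $\phi_j$, $\alpha_j$, and $\gamma$ gives
$$\mu_j-\mu_{j-1}=\operatorname{Re}(\bar\lambda c_jz_j),\qquad \beta_j=\mu_{j-1}+\mu_j-\operatorname{Im}(\bar\lambda c_jz_j)\tan\alpha_j,\qquad \lambda_0=\sum_j\beta_j .$$
Since $c_jz_j=u_j-u_{j-1}$, the first equation shows that $\mu_j=\Lambda(u_j)$ for a function $\Lambda(u)=\operatorname{Re}(\bar\lambda u)+\text{const}$. The second then reads $\beta_j=2\Lambda(a_j)$.

If $\Lambda$ were zero, all multipliers would vanish. If it were a positive constant, all constraints would be active and $2n\gamma=\pi$, contrary to Lemma 1. ∎

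In the interior of the $l$th run we have $a_j=U_l$. Lemma 2 therefore gives
$$\Lambda(U_l)>0\ \text{ and }\ |D_{l-1}|=|D_l|=1\quad\Longrightarrow\quad\theta_l=2m_l\gamma. \tag{8}$$

**Proposition 1.** *We have $|D_l|=1$ for all $l$.*

*Proof.* Rotate the plane and rescale $\Lambda$ so that $\Lambda(u)=\text{const}-\operatorname{Im}u$. Let $A_l$ be the apex built on $U_lU_{l+1}$, and let $\tau_l\le\gamma$ be its base angle.

Suppose that $\Lambda(A_l)=0$. Then $\operatorname{Im}(A_l-U_l)\ge0\ge\operatorname{Im}(U_{l+1}-A_l)$. These two vectors have arguments $\arg D_l+\tau_l$ and $\arg D_l-\tau_l$, so $|\arg D_l|\le\gamma$. By Lemma 1, nonadjacent vertices of $Z$ make an angle greater than $2\gamma$. Hence $\Lambda(A_l)=0$ for at most one $l$.

Now assume that $|D_0|<1$, that is, $\tau_0<\gamma$. Then $\Lambda(A_0)=0$ and $|\arg D_0|\le\gamma$, while $|D_l|=1$ for all $l\ne0$.

*Case $k=3$.* The triangle $C$ has sides $1$, $1$, and $|D_0|>\cos\gamma$. Each of its angles $\theta_l$ thus satisfies $2\sin(\theta_l/2)>\cos\gamma$. Since $3\nmid n$, some $m_l$ is at most $(n-1)/3$, and then $\theta_l<(\pi-2\gamma^2)/3$ by (7). Consequently
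$$1-\frac{\gamma^2}2\le\cos\gamma<2\sin\Big(\frac\pi6-\frac{\gamma^2}3\Big)\le1-\frac{\gamma^2}{\sqrt3},$$
a contradiction.

*Case $k\ge5$.* Lemma 1 gives $2\gamma<\theta_1+\theta_2<\pi-2\gamma$. By (6), $\operatorname{Im}D_2>0$, and so
$$\Lambda(U_2)=\Lambda(U_3)+\operatorname{Im}D_2>0.$$
It follows from (8) that $\theta_2\ge2\gamma$.

The points $U_1,U_3$ lie on the unit circle centered at $U_2$, and $U_0$ lies in the corresponding closed disk. As $U_1U_3$ is a side of $C$, the points $U_0,U_2$ are on the same side of it. The inscribed angle theorem yields
$$\angle U_1U_0U_3\ge\theta_2/2\ge\gamma>\tau_0 .$$
In the same way, $\operatorname{Im}D_{-2}<0$ gives $\Lambda(U_{-1})>0$, then $\theta_{-1}\ge2\gamma$, and finally $\angle U_0U_1U_{-2}>\tau_0$.

The corners $U_0,U_1,U_3,U_{-2}$ are in counterclockwise order, the last two being equal if $k=5$. Hence the segments $U_0U_3$ and $U_1U_{-2}$ meet at a point $X\in C$ on the left of $U_0U_1$. Both base angles of the triangle $U_0U_1X$ exceed $\tau_0$, so $A_0$ is interior to $C$. But $\Lambda$ is nonconstant and nonnegative on $C$, so $\Lambda(A_0)>0$, a contradiction. ∎

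*Proof of Theorem 1.* By Proposition 1 and (6), the angles $\theta_l$ satisfy (1). The corners of $P$ are thus those of a Reuleaux polygon, with $\theta_l\le2m_l\gamma$. The $l$th boundary path of $P$ lies in the $l$th sector, at distance at least $\cos\gamma$ from $U_l$. The value $k=3$ is impossible, because it would give $\pi/3\le2(n-1)\gamma/3$, contrary to (7).

The line $\Lambda=0$ contains at most two vertices of $C$. If it contains two, they are consecutive in $C$. After renumbering, $\Lambda(U_l)>0$ for $l\ne1,3$. Then (8) gives (2) with $\theta=2\gamma$.

Conversely, take a configuration satisfying (2). Replace the $l$th arc by a path of $m_l$ segments in its sector, at distance at least $\cos(\theta/2)$ from $U_l$. Equal chords are one such choice. The convex hull has at most $n$ vertices and diameter one. The sectors cover all directions up to sign, so the hull contains a segment of length $\cos(\theta/2)$ in every direction. Its width is therefore at least $\cos(\theta/2)$. This proves $\theta^*=2\gamma$ and the description of the optimal polygons.

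Equation (3) is the identity $|D_3+\dots+D_k|^2=|D_1+D_2|^2$. It has degree at most $n-3$ in $\cos\theta$, and it fails at $\theta=0$. So each list $(m_l)$ allows finitely many $\theta\in(0,\pi)$, and (1) then determines $\theta_1$ and $\theta_3$. ∎

In particular, no optimal polygon is equilateral. Otherwise all its sides would have length $2\sin\gamma$, each side of $Z$ would subtend $2\gamma$, and $2n\gamma$ would equal $\pi$.

### 3.4. The hexadecagon

We first show that the code of an optimal polygon has a small sum $R$.

**Lemma 3.** *The code of an optimal $n$-gon satisfies $|R|\le\frac2\pi\sigma(1+\sigma)$, where $\sigma:=n\theta^*-\pi$.*

*Proof.* By Theorem 1, we may assume without changing the code that the polygon is inscribed in its Reuleaux polygon $Q$. Then $z_j=e^{i\phi_j}$. Put $\omega_j:=\phi_{j+1}-\phi_j$ and $s_j:=\theta^*-\omega_j\ge0$, so that $\sum s_j=\sigma$.

Let $h$ be the support function of $Q$, and let $p(\phi)$ be its boundary point with outer normal $e^{i\phi}$. The Steiner point of $Q$ is
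$$o=\frac1{2\pi}\int_0^{2\pi}p(\phi)\,d\phi=\frac1\pi\int_0^{2\pi}h(\phi)e^{i\phi}\,d\phi .$$
On $[\phi_j,\phi_{j+1}]$ we have $p(\phi)+p(\phi+\pi)=2u_j+\varepsilon_je^{i\phi}$. The first integral and (5) thus give $\sum\omega_j(u_j-o)=0$. With the origin placed at $u_j$ we have $0\le h\le1$, so the second integral gives $|u_j-o|\le2/\pi$.

The periodic sequence $d_j:=\phi_j-j\pi/n$ has increments
$$\Delta_j=\frac\sigma n-s_j=\Big(1-\frac\pi{n\theta^*}\Big)\omega_j-\frac\pi{n\theta^*}\,s_j .$$
Hence $\sum|\Delta_j|\le2\sigma$ and $\left|\sum\Delta_j(u_j-o)\right|\le2\sigma/\pi$. After a rotation, $|d_j|\le\sigma/2$ for all $j$. Summation by parts gives
$$R=\sum_j(u_j-u_{j-1})e^{-id_j}=\sum_j(u_j-o)\left(e^{-id_j}-e^{-id_{j+1}}\right).$$
The last factor differs from $i\Delta_j$ by at most $|\Delta_j|\sigma/2$, and the bound follows. ∎

**Lemma 4.** *For $n=16$, all codes with $|S|<0.115$ are shifts of one another.*

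*Proof.* Separating even and odd indices, write $S=S_0+\zeta S_1$, where $S_0$ and $S_1$ are signed sums of $1,\zeta^2,\dots,\zeta^{14}$.

The sixteen signed sums of $1,\zeta^4,\zeta^8,\zeta^{12}$ are the numbers of modulus $\csc\frac\pi8$ or $\sec\frac\pi8$ whose argument is an odd multiple of $\pi/8$. Hence each of $S_0,S_1$ is a power of $\zeta^2$ times a number
$$a+b\,e^{\pm ij\pi/8},\qquad a,b\in\left\{\csc\tfrac\pi8,\sec\tfrac\pi8\right\},\quad a\ge b,\quad j\in\{1,3,5,7\}.$$
This gives the twelve moduli $r$ in Table 1. For each of them, the possible arguments are $\pm\psi$ modulo $22.5^\circ$.

| $r$ | $\psi$ | $\lvert S\rvert>$ | $r$ | $\psi$ | $\lvert S\rvert>$ |
|---|---|---|---|---|---|
| 0.422 | 11.25° | 0.082 | 2.416 | 1.955° | 0.309 |
| 1.020 | 11.25° | 0.199 | 2.904 | 11.25° | 0.569 |
| 1.203 | 11.25° | 0.235 | 3.188 | 4.220° | 0.156 |
| 1.665 | 8.099° | 0.143 | 3.637 | 6.540° | 0.116 |
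| 1.800 | 11.25° | 0.352 | 4.345 | 11.25° | 0.851 |
| 2.123 | 11.25° | 0.416 | 5.126 | 11.25° | 1.004 |

*Table 1: Rounded moduli and arguments of the half sums, with lower bounds on $|S|$ when $|S_0|=|S_1|=r$.*

Distinct moduli differ by more than $0.13$, so $|S|<0.115$ forces $|S_0|=|S_1|=r$. The angle $\vartheta$ between $S_0$ and $-\zeta S_1$ is then congruent to $11.25^\circ$ or $11.25^\circ\pm2\psi$ modulo $22.5^\circ$. The formula $|S|=2r|\sin(\vartheta/2)|$ gives the bounds in the table.

Only $r=0.422\ldots$ and $\vartheta=\pm11.25^\circ$ remain. There are sixteen choices of signs in $S_0$, and for each of them two choices in $S_1$. A shift multiplies $S\ne0$ by $\zeta$, so these $32$ codes form a single orbit. ∎

*Proof of Theorem 2.* We have $f(\pi/16)=0.495942\ldots$, $f'(\pi/16)=3.781\ldots$, and $|f''|\le52$. So $f$ increases on $[\pi/16,1/5]$ and takes the value $1/2$ exactly once there.

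Consider $(m_l)=(2,2,2,1,1,2,1,1,2,1,1)$. Let $b_1,\dots,b_5$ be the partial sums of $\theta_8,\theta_9,\theta_{10},\theta_{11},\theta_1$, and let $b_1',\dots,b_5'$ be those of $\theta_7,\theta_6,\theta_5,\theta_4,\theta_3$. Measuring directions from $D_7$, we can write (1) as
$$b_5+b_5'=\pi-\theta_2,\qquad 1+\sum_{l=1}^5(-1)^l\left(e^{ib_l}+e^{-ib_l'}\right)=0. \tag{9}$$
Take $\theta_l=m_lt$ for $l\ne1,3$ and $\theta_1=\theta_3=\pi/2-6t$. The first equation holds, and the left side of the second is $1-2f(t)$.

At $t=t_0$ this gives a configuration satisfying (2). Hence $\theta^*\le t_0$ and $\sigma<0.0172$. By Lemma 3, every optimal code has $|S|<0.114$. At $t=\pi/16$, the same computation shows that the code with the runs above has
$$|S|=\frac{1-2f(\pi/16)}{\sin(\pi/32)}<0.083 .$$
By Lemma 4, every optimal hexadecagon has these runs.

Its angles satisfy (9) and $\theta_l\le m_l\theta^*$. First,
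$$\cos b_5+\cos b_5'=2\sin\frac{\theta_2}2\cos\frac{b_5-b_5'}2\le2\sin\theta^* .$$
Next, $\cos b_1-\cos b_2+\cos b_3-\cos b_4$ increases strictly with each of $\theta_8,\dots,\theta_{11}$. Indeed, its partial derivatives are the partial sums of $\sin b_4-\sin b_3+\sin b_2-\sin b_1$, and $0<b_1<\dots<b_4\le5\theta^*<\pi/2$. The same holds for the $b_l'$.

The real part of (9) now gives $1\le2f(\theta^*)$. Thus $\theta^*=t_0$, and equality holds in each estimate. This determines all the angles. ∎

## 4. Bounds on the maximal width of equilateral small $2^s$-gons

### 4.1. A covering theorem

Let $T=(\mathbb C^*)^d$, with identity $\mathbf 1$. A *divisor over $T$* is a prime divisor $E$ on a smooth variety with a proper birational morphism to $T$. Its image in $T$ is its *center*. Its *log discrepancy* $A(E)$ is one plus the order of the Jacobian of the morphism along $E$.

The *log canonical threshold* of a nonzero Laurent polynomial $F$ is
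$$\operatorname{lct}F:=\inf_E\frac{A(E)}{\operatorname{ord}_EF}\in(0,\infty].$$
When it is finite, the centers of the divisors attaining the infimum are the *lc centers* of $F$. We use four standard facts.

- **(a)** A finite threshold is attained. The threshold takes only finitely many values on the nonzero elements of a finite-dimensional space of Laurent polynomials [11, Chapter 9].
- **(b)** Each irreducible component of the intersection of two lc centers of $F$ is an lc center of $F$ [10, Proposition 1.5].
- **(c)** Let $b,\kappa>0$. If $b<\operatorname{lct}F$, then $|F|^{-2b}$ is locally integrable. If $E$ has center $\{\mathbf 1\}$ and $b\operatorname{ord}_EF+\kappa\ge A(E)$, then $|F|^{-2b}|z-\mathbf 1|^{-2\kappa}$ is not integrable near $\mathbf 1$. Both statements follow by changing variables on a log resolution [11, Chapter 9].
- **(d)** Let $\Psi$ be the sum of a plurisubharmonic function and a smooth strictly plurisubharmonic function on a pseudoconvex domain. If $g$ is a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with $\int|g|^2e^{-\Psi}<\infty$, then $g=\bar\partial u$ for some $u$ with $\int|u|^2e^{-\Psi}<\infty$ [9, Theorem 2.2.1′].

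Let $K$ be a convex body invariant under an irreducible group $G\subset GL_d(\mathbb Z)$, with $d\ge2$. The fixed space of $G$ is rational, hence zero. So the centroid of $K$ is the origin.

**Lemma 5.** *If $\operatorname{vol}K>(d+1)^d/d!$, there are $M>0$ and a Laurent polynomial $F$ with exponents in $MK$ such that $M\operatorname{lct}F<1$ and $\{\mathbf 1\}$ is an lc center of $F$.*

*Proof.* Let $V$ be spanned by the monomials with exponents in $mK\cap\mathbb Z^d$. Its dimension is $N=(1+o(1))m^d\operatorname{vol}K$ as $m\to\infty$. For a basis $B$ of $V$, let $F_B$ be the product of its elements. The exponents of $F_B$ lie in $MK$, where $M:=mN$.

Vanishing at $\mathbf 1$ to order greater than $r$ imposes at most $\binom{r+d}d\le(r+d)^d/d!$ linear conditions. Hence there is a basis whose $j$th element vanishes at $\mathbf 1$ to order at least $(d!\,j)^{1/d}-d$. For this basis, $F_B$ vanishes to order at least $\frac d{d+1}N(d!\,N)^{1/d}-dN$. The exceptional divisor of the blow-up of $\mathbf 1$ has log discrepancy $d$, so
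$$M\operatorname{lct}F_B\le(1+o(1))\frac{d+1}{(d!\operatorname{vol}K)^{1/d}} .$$
Fix $m$ so that the right side is less than one.

By (a), $\nu:=\min_B\operatorname{lct}F_B$ exists, and $M\nu<1$. Call a subvariety *extremal* if it is an lc center of some $F_B$ with threshold $\nu$.

We claim that each component of the intersection of two extremal subvarieties is extremal. Let $E,E'$ be divisors that give the two subvarieties. The number $\operatorname{ord}_EF_B$ is largest when $B$ contains a basis of each subspace $\{v\in V:\operatorname{ord}_Ev\ge r\}$. Two filtrations of a finite-dimensional space always admit a common adapted basis. So one basis $B$ maximizes both $\operatorname{ord}_EF_B$ and $\operatorname{ord}_{E'}F_B$. For this basis,
$$\frac{A(E)}{\operatorname{ord}_EF_B}\le\nu,\qquad \frac{A(E')}{\operatorname{ord}_{E'}F_B}\le\nu .$$
By minimality of $\nu$, both are equalities and $\operatorname{lct}F_B=\nu$. The claim follows from (b).

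Translations of $T$ preserve $V$, as do the monomial automorphisms given by $G$. They therefore permute the extremal subvarieties. Let $Y$ be an extremal subvariety of least dimension, translated so that $\mathbf 1\in Y$. By the claim, any extremal subvariety of the same dimension that meets $Y$ equals $Y$. Thus $y^{-1}Y=Y$ for all $y\in Y$, and $Y$ is $G$-invariant.

So $Y$ is a proper $G$-invariant subtorus. The characters trivial on $Y$ form a nonzero $G$-invariant subgroup of $\mathbb Z^d$. By irreducibility this subgroup has rank $d$, and hence $Y=\{\mathbf 1\}$. ∎

**Proposition 2.** *If $\operatorname{vol}K>(d+1)^d/d!$, then $K+\mathbb Z^d=\mathbb R^d$.*

*Proof.* Take $F$ and $M$ from Lemma 5, and a divisor $E$ with center $\{\mathbf 1\}$ that attains $\nu=\operatorname{lct}F$. Let $h$ be the support function of $K$, and choose $\rho>0$ with $h(\xi)\ge\rho\|\xi\|_1$. Choose $\kappa>0$, and then $b\in(0,\nu)$, such that
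$$M\nu+2\kappa/\rho\le1,\qquad b\operatorname{ord}_EF+\kappa\ge A(E).$$

Fix $x\in\mathbb R^d$. Write the coordinates on $T$ as $z_j=e^{\xi_j+i\vartheta_j}$, and put
$$\Psi:=2b\log|F|+2\kappa\log|z-\mathbf 1|+\kappa\log(1+|z|^2)+2\langle\mathbf 1-x,\xi\rangle .$$
The domain $T$ is pseudoconvex and $\Psi$ has the form required in (d). Since $\log|F|\le Mh(\xi)+O(1)$, we have
$$\Psi\le2h(\xi)+2\langle\mathbf 1-x,\xi\rangle+O(1). \tag{10}$$
By (c), $e^{-\Psi}$ is locally integrable away from $\mathbf 1$ and is not integrable near $\mathbf 1$.

Let $\chi$ be smooth, compactly supported in $T$, and equal to one near $\mathbf 1$. By (d), there is $u$ with $\bar\partial u=\bar\partial\chi$ and $\int|u|^2e^{-\Psi}<\infty$. The function $u$ is holomorphic near $\mathbf 1$, so it must vanish at $\mathbf 1$. Hence $H:=\chi-u$ is holomorphic on $T$, with $H(\mathbf 1)=1$.

Lebesgue measure on $T$ is $e^{2\langle\mathbf 1,\xi\rangle}d\xi\,d\vartheta$. From (10) and the compact support of $\chi$, we get
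$$\int|H|^2e^{2\langle x,\xi\rangle-2h(\xi)}\,d\xi\,d\vartheta<\infty .$$
Let $z^a$ be a monomial occurring in the Laurent series of $H$. Parseval's identity in $\vartheta$ gives
$$\int_{\mathbb R^d}e^{2\langle a+x,\xi\rangle-2h(\xi)}\,d\xi<\infty .$$
If $a+x\notin K$, the integrand exceeds one on a nonempty open cone, which is impossible. Therefore $a+x\in K$. ∎

*Proof of Theorem 4.* By dilation and compactness, we may assume that $\operatorname{vol}K>d^d/d!$. Let $\|\cdot\|_K$ be the gauge of $K$, and put
$$K_r:=\Big\{(y_1,\dots,y_r)\in(\mathbb R^d)^r:\ \sum_l\|y_l\|_K\le r\Big\}.$$
This body is invariant under $G^r$ and under permutations of the factors. The group they generate is irreducible. Indeed, a nonzero invariant subspace contains a vector $y$ with some $y_l\neq0$. Acting on the $l$th factor by an element that moves $y_l$, and subtracting $y$, gives a nonzero vector in that factor. The subspace thus contains that factor, and then all factors.

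The identity $\int e^{-\|y\|_K}dy=d!\operatorname{vol}K$, applied also to $K_r$, gives for large $r$
$$\operatorname{vol}K_r=\frac{r^{rd}(d!\operatorname{vol}K)^r}{(rd)!}>\frac{(rd+1)^{rd}}{(rd)!}.$$
By Proposition 2, $K_r$ contains a point congruent to $(x,\dots,x)$ modulo $\mathbb Z^{rd}$. One of its components has gauge at most one, so $x\in K+\mathbb Z^d$.

For sharpness, let $t<d$ and take the simplex $\{y\ge0:\sum y_j\le t\}$, of volume $t^d/d!$. Its integer translates miss $(1-\eta,\dots,1-\eta)$ for small $\eta>0$. Once centered at its centroid, it is invariant under an integral form of the standard irreducible representation of the symmetric group on $d+1$ letters. ∎

### 4.2. Signed sums of roots of unity

**Proposition 3.** *For every $n=2^s\ge4$, some code satisfies $|S|\le\delta:=3n^{1/4}(e/3)^{n/2}$.*

*Proof.* For $0<a<3$, let
$$K:=\Big\{y\in[-a/2,a/2]^n:\ \Big|\sum_jy_j\zeta^j\Big|\le\delta/2\Big\}.$$
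It is invariant under $(y_0,\dots,y_{n-1})\mapsto(-y_{n-1},y_0,\dots,y_{n-2})$. This map generates an irreducible group, because its characteristic polynomial $X^n+1$ is irreducible over $\mathbb Q$.

We have $\operatorname{vol}K=a^n\Pr(|\Xi|\le\delta)$, where $\Xi=\sum Y_j\zeta^j$ and the $Y_j$ are independent and uniform on $[-a,a]$. As $\mathbb E|\Xi|^2<3n$, Markov's inequality gives $\Pr(|\Xi|\le\sqrt{6n})\ge1/2$. The planar density of $\Xi$ is even and log-concave, so it is nonincreasing along rays from the origin. Since $\delta\le\sqrt{6n}$,
$$\operatorname{vol}K\ge\frac{a^n\delta^2}{12n}=\frac34\Big(\frac a3\Big)^n\frac{e^n}{\sqrt n}.$$
For $a$ close to $3$, this exceeds $e^n/\sqrt{2\pi n}>n^n/n!$.

By Theorem 4, $K$ contains a point $y$ of $(\frac12+\mathbb Z)^n$. Because $a<3$, all its coordinates are $\pm\frac12$. Take $\varepsilon_j=2y_j$. ∎

### 4.3. Construction of the polygons

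*Proof of Theorem 3.* Take the code of Proposition 3, and put
$$\eta:=|R|=O\big(n^{-3/4}(e/3)^{n/2}\big).$$
We deform the regular $2n$-gon through equilateral polygons until (5) holds. All implied constants are absolute, and $n$ is large.

Consider a run of length $m$. Projecting $S$ on the middle direction of the run and comparing sums with integrals, we obtain
$$|S|\ge\frac{2n}\pi\Big(2\sin\frac{m\pi}{2n}-1\Big)-O(1).$$
Hence $m\pi/n\le\pi/3+O(1/n)$. Consecutive directions among the nonzero vectors $c_j\zeta^j$ are separated by two runs, so they cut the plane into sectors of angle at most $3\pi/4$. Decomposing $v\in\mathbb C$ along the two rays that bound its sector gives
$$v=\sum_jy_j(v)\,c_j\zeta^j .$$
The functions $y_j\ge0$ are continuous and $O(|v|)$, and at most two of them are nonzero at any $v$.

Let $|v|\le2\eta$, and set $r_j:=1-y_j(v)$, with $r_n=r_0$. For $\omega\in[\pi/(2n),2\pi/n]$, define $\omega_j\in(0,\pi)$ by
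$$4r_jr_{j+1}\sin^2\frac{\omega_j}2=4\sin^2\frac\omega2-(r_j-r_{j+1})^2 .$$
Then $\omega_j=\omega$ except for at most four indices. For those,
$$\omega_j-\omega=O(\eta/n+n\eta^2)=O(\eta/n).$$
Each $\omega_j$ increases strictly with $\omega$. So a unique $\omega$, continuous in $v$, satisfies $\sum\omega_j=\pi$. For this value,
$$\omega=\frac\pi n+O\Big(\frac\eta{n^2}\Big),\qquad \sum_j\Big|\omega_j-\frac\pi n\Big|=O\Big(\frac\eta n\Big). \tag{11}$$

Put $z_j:=r_je^{i(\omega_0+\dots+\omega_{j-1})}=r_j\zeta^je^{id_j}$ and $z_{j+n}:=-z_j$. All distances $|z_{j+1}-z_j|$ equal $2\sin(\omega/2)$. Moreover,
$$\sum_jc_jz_j=R-v+\mathcal E(v),\qquad \mathcal E(v):=\sum_jc_jr_j\zeta^j\left(e^{id_j}-1\right).$$
Summation by parts bounds the partial sums of $c_j\zeta^j$ by $1+\pi/2$, so those of $c_jr_j\zeta^j$ are $O(1)$. By (11), the sequence $d_j$ starts at zero and has total variation $O(\eta/n)$. A second summation by parts gives $\mathcal E(v)=O(\eta/n)$.

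The continuous map $v\mapsto R+\mathcal E(v)$ therefore sends the disk $|v|\le2\eta$ into itself. By Brouwer's theorem it has a fixed point, at which (5) holds.

Since $z_j=\zeta^j+O(\eta)$ and $\eta=o(n^{-2})$, the points $z_j$ form a strictly convex $2n$-gon. Its circumradius is one, and its inradius is at least $\overline W_n-O(\eta)$. By Section 3.1, it is the difference body of a convex equilateral small $n$-gon $E_n$, and
$$W(E_n)\ge\overline W_n-O(\eta),\qquad L(E_n)=2n\sin\frac\omega2\ge\overline L_n-O(\eta/n).$$
Both error terms are $o\big((e/3)^{n/2}\big)$. ∎

## 5. Conclusion

For every $n=2^s\ge8$, the widest small $n$-gons come from Reuleaux polygons in which all arcs but two adjacent ones are cut into chords of one common length. This leaves only the discrete choice of the integers $m_l$. We made that choice for $n=16$; for larger $n$, Theorem 1 still calls for a minimum over exponentially many lists.

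The optimal equilateral polygons are not identified here, but their widths and perimeters are exponentially close to the bounds of Theorem 5. The base $(e/3)^{1/2}$ is probably not optimal. If the sums $S$ behaved like random points, it could be replaced by about $2^{-1/2}$.
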